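# Exact onset of collective motion in large deviations of dilute active particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active particles that are biased towards large active work move collectively, even without aligning interactions. For many particles off lattice, this transition has been studied by simulation and phenomenological theory. We derive it from the microscopic dynamics of hard active Brownian discs, in a dilute limit taken after the thermodynamic limit. Matching upper and lower bounds give the dynamical free energy, with no assumption of molecular chaos or spatial homogeneity. Polar order appears at $\bar\rho\sigma v/D_r=3\pi/16$, where $v$ is the swim speed in the biased ensemble. The transition is continuous, and there is no phase separation at its onset. We compute the critical bias, the amplitude of the polarisation and the singularity of the rate function.

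## I. INTRODUCTION

### A. Motivation

The active work measures how effectively self-propulsion is converted into motion. Nemoto *et al.* [1] found that active Brownian particles (ABPs) achieve unusually large values of this work by aligning, which reduces collisions. Such collective motion (CM) is a central example of order created by a dynamical bias [2].

Keta, Fodor, van Wijland, Cates and Jack [3] argued that CM requires a finite bias, even in large systems. Their evidence came from simulations of up to a hundred particles, an exact two-particle solution, and a postulated Landau-Ginzburg theory with a numerically measured coefficient. Their bounds on the rate function do not coincide. They left open the nature of the transition, including whether it involves phase separation as in the Vicsek model. Related few-body results and variational bounds appear in Refs. [4,5].

The closest many-body solution is due to Agranov, Cates and Jack [6]. They obtained exact large deviations, including CM and travelling bands, for a one-dimensional lattice gas with two orientations. In that model the rates scale with system size, so that the persistence length is proportional to the length of the system. Kinetic large-deviation theories also exist for dilute particles with explicit alignment, under the hypothesis of molecular chaos [7]. To our knowledge, the transition of Refs. [1,3] has not been derived for an off-lattice fluid.

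### B. Summary of main results

We consider the ABPs of Ref. [3], with hard-disc interactions and small area fraction $\phi$. The trajectory duration and the particle number may be sent to infinity before $\phi\to0$. The system is then arbitrarily large compared with the persistence length, and is free to form bands, lanes or clusters.

We reduce the large deviations to a variational problem on the circle. Its solution shows that CM occurs for biasing fields $s<-s^*$, or active work $w>w^*$, where

$$
s^*\simeq\frac32D_r\,\tilde l_{\rm p}\,(l^*-\tilde l_{\rm p}),\qquad w^*\simeq\frac{l^*}{\tilde l_{\rm p}},\qquad l^*=\frac{3\pi^2}{64\,\phi}. \tag{1}
$$

Here $D_r$ is the rotational diffusivity and $\tilde l_{\rm p}$ is the persistence length in particle diameters. It may be held fixed, or taken as any fixed fraction of $l^*$ less than one. The system is isotropic below threshold and polar everywhere above it. The polarisation grows as a square root, and the density remains uniform through the transition.

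Sec. II defines the model and states the results precisely. Sec. III derives the variational formula, and Sec. IV analyses the symmetry breaking. Sec. V gives conclusions and limitations. The two many-body estimates are established in the Appendices.

## II. MODEL AND METHODS

### A. Hard active Brownian particles

We place $N$ discs of diameter $\sigma$ in a periodic $L\times L$ box, with $\bar\rho=N/L^2$ and $\phi=\pi\bar\rho\sigma^2/4$. Writing $u_i=u(\theta_i)=(\cos\theta_i,\sin\theta_i)$, the dynamics is

$$
dr_i=v_0u_i\,dt+\sqrt{2D}\,dB_i+d\Lambda_i,\qquad d\theta_i=\sqrt{2D_r}\,dW_i . \tag{2}
$$

The Brownian motions $B_i,W_i$ are independent, and $\Lambda_i$ is the normal reflection that prevents overlaps. The initial state is uniform over allowed configurations. As in Ref. [3], $D_r=3D/\sigma^2$ and $\tilde l_{\rm p}=v_0/(\sigma D_r)$.

### B. Active work and large deviations

The active work and the polarisation are

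$$
w_\tau=\frac1{v_0N\tau}\sum_i\int_0^\tau u_i\circ dr_i,\qquad \nu=\frac1N\sum_iu_i .
$$

We include a symmetry-breaking field $h\ge0$ in the scaled cumulant generating function,

$$
\psi(s,h)=\lim_{\tau\to\infty}\frac1{N\tau}\log\Big\langle \exp\Big(-sN\tau w_\tau+hD_rN\int_0^\tau\nu_x\,dt\Big)\Big\rangle ,
$$

and take $s<0$. For free particles at $h=0$, the bias only changes the swim speed [1,3,5]:

$$
v=v_0-\frac{2sD}{v_0},\qquad \psi^{\rm free}=\frac{v^2-v_0^2}{4D}.
$$

Our task is to compute the excess cost $E_N$, defined by $\psi=\psi^{\rm free}-D_rE_N$.

At fixed $N$ we use the standard optimal-control representation, as in Ref. [3]; see Ref. [8], and Ref. [9] for reflecting boundaries. It states that the biased ensemble is a stationary diffusion with the same noise and reflection as (2), but with additional drifts. Moreover, $N\psi$ is the mean rate of the biasing exponent in that process, minus its relative entropy rate with respect to (2). We take this representation, with the usual regularity of the stationary density, as our starting point.

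### C. Dilute limit and statement of results

From now on the unit of time is $1/D_r$, and positions $x_i$ are measured in units of $\ell=v/D_r$. Define

$$
\varepsilon=\frac\sigma\ell,\qquad \mu=\bar\rho\ell^2,\qquad \gamma=\mu\varepsilon=\frac{\bar\rho\sigma v}{D_r},\qquad \kappa=1-\frac{v_0}{v}.
$$

The box has area $A=N/\mu$, the translational diffusivity is $d=\varepsilon^2/3$, and $\phi=\pi\gamma\varepsilon/4$. By the *dilute limit* we mean any sequence with

$$
\phi\to0,\qquad N\phi\to\infty,\qquad \gamma\to{\rm const}\in(0,\infty),\qquad \liminf\kappa>0 . \tag{3}
$$

Thus $\varepsilon\to0$ and $\mu,A\to\infty$. There is no upper restriction on $N$, so taking $N\to\infty$ first is included.

Integrals over $\theta$ use the measure $d\theta/2\pi$. For a probability density $f(\theta)$, let

$$
\mathcal J[f]=\int(\partial_\theta\sqrt f)^2,\qquad 
\mathcal K[f]=\iint f(\theta)f(\theta')\,|u-u'|,\qquad \mathbf P[f]=\int uf .
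$$

Here $\mathcal J$ is the cost of maintaining $f$ against rotational diffusion, and $\gamma\mathcal K$ is Boltzmann's number of collisions per particle and unit time. Set

$$
\mathcal E_{\gamma,h}=\mathcal J+\gamma\mathcal K-hP_x,\qquad E(\gamma,h)=\min_f\mathcal E_{\gamma,h}[f].
$$

Let $\gamma\bar E(\gamma,h)$ be the convex envelope of $\gamma E(\gamma,h)$ on $\gamma\ge0$. This common-tangent construction allows for phase separation, as in Refs. [6,10].

To measure local order, write $z=(x,\theta)$ and define

$$
F_\delta(z)=\frac1\mu\sum_i\chi_\delta(z-z_i)=\varrho(x)f_x(\theta),\qquad 
\chi_\delta\propto e^{-\sqrt{1+|x|^2/\delta^2}+\delta^{-4}\cos\theta}. \tag{4}
$$

The kernel is periodised and normalised. Each $f_x$ is a probability density, so $\varrho$ has spatial mean one. The local order parameter is $\nu_{\rm loc}=A^{-1}\int\varrho\,|\mathbf P[f_x]|\,dx$. We always send $\delta\to0$ after (3), and write $o_\delta(1)$ for errors that vanish in this double limit.

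The following statements hold in the limit (3), with $\gamma^*=3\pi/16$. Averages are in the biased ensemble, with $h=0$ unless indicated.

**(i) Dynamical free energy.** For all $\gamma>0$ and $h\ge0$,

$$
\psi(s,h)=\psi^{\rm free}(s)-D_r\,[\bar E(\gamma,h)+o(1)]. \tag{5}
$$

**(ii) Isotropic phase.** For $\gamma\le\gamma^*$, we have $\bar E(\gamma,0)=4\gamma/\pi$. Both $\langle|\nu|\rangle$ and $\langle\nu_{\rm loc}\rangle$ tend to zero.

**(iii) Collective motion.** For each $\gamma>\gamma^*$ there is a $P_0>0$ such that $\liminf\langle\nu_{\rm loc}\rangle\ge P_0$, and $\liminf\langle\nu_x\rangle_h\ge P_0$ for every $h>0$, however small.

**(iv) Nature of the transition.** There is a $\gamma_1>\gamma^*$ such that, for $\gamma\le\gamma_1$, the local density $\varrho$ concentrates at one. In this range, $\langle\nu_{\rm loc}\rangle$ and $\langle\nu_x\rangle_h$ have the same limit $P(\gamma)$, with $h\to0^+$ taken last. For $t=\gamma/\gamma^*$ just above one,

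$$
P^2=\frac{38}{31}(t-1)+O\big((t-1)^2\big),\qquad 
\bar E=\frac34t-\frac{19}{62}(t-1)^2+O\big((t-1)^3\big). \tag{6}
$$

Solving $\gamma=\gamma^*$ for $s$ gives the first formula in (1).

## III. LARGE DEVIATION MECHANISM

### A. Control forces and time reversal

Write the optimally controlled process as

$$
dx_i=(u_i+b_i^+)\,dt+\sqrt{2d}\,dB_i+d\Lambda_i,\qquad d\theta_i=\Omega_i^+dt+\sqrt2\,dW_i . \tag{7}
$$

Let $p$ be its stationary density, and put $o_i=d\,\nabla_i\log p$ and $\omega_i=\partial_{\theta_i}\log p$. The stationary current has components $(u_i+b_i^+-o_i)p$ and $(\Omega_i^+-\omega_i)p$. It is divergence-free and tangent to the boundary.

The time-reversed process has drifts $-u_i+b_i^-$ and $\Omega_i^-$, where

$$
b_i^-=2o_i-b_i^+,\qquad \Omega_i^-=2\omega_i-\Omega_i^+ .
$$

After $\theta_i\to\theta_i+\pi$, it is again of the form (7). Define the forward and backward costs

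$$
\mathcal C^\pm=\frac{\langle|b^\pm|^2\rangle}{4d}+\frac{\langle(\Omega^\pm)^2\rangle}4 ,
$$

where an omitted particle index means that we also average over particles.

In the present units the bias is $(\kappa/2d)\sum_i\int u_i\circ dx_i$, and the natural drift is $(1-\kappa)u_i$. The control representation therefore reads

$$
\frac\psi{D_r}=\frac\kappa{2d}\langle u\cdot(u+b^+-o)\rangle+h\langle\nu_x\rangle-\frac{\langle|\kappa u+b^+|^2\rangle}{4d}-\frac{\langle(\Omega^+)^2\rangle}4 .
$$

Since $\psi^{\rm free}/D_r=(2\kappa-\kappa^2)/4d$, this gives

$$
E_N+h\langle\nu_x\rangle=\mathcal C^++\frac{\kappa}{2d}\langle u\cdot o\rangle .
$$

Integrating the current against the gradient of $\log p$ gives zero, so

$$
\frac{\langle u\cdot o\rangle}d=\frac{\langle|o|^2-b^+\!\cdot o\rangle}d+\langle\omega^2-\Omega^+\omega\rangle=\mathcal C^--\mathcal C^+ .
$$

Hence, at any density and any $N$,

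$$
E_N+h\langle\nu_x\rangle=\Big(1-\frac\kappa2\Big)\mathcal C^++\frac\kappa2\,\mathcal C^- . \tag{8}
$$

This identity eliminates the work done by contact forces. It leaves two non-negative costs, even in dense clusters.

### B. Collision-free trajectories and upper bound on the cost

Keeping only trajectories without contacts gives a lower bound on $\psi$. Appendix A estimates their weight, uniformly in duration and volume, and shows that

$$
\limsup E_N\le\bar E(\gamma,h). \tag{9}
$$

By (3) and (8), both $\mathcal C^+$ and $\mathcal C^-$ are therefore bounded.

### C. Lower bound on the cost

Fix a density cutoff $M$. For a field $G(z)\ge0$ with density $\varrho_G(x)=\int G\,d\theta/2\pi$, define

$$
\mathsf J[G]=\frac1A\int\mathcal J[G(x,\cdot)]\,dx,\qquad 
\mathsf K[G]=\frac1A\int\min\Big(1,\frac M{\varrho_G}\Big)\mathcal K[G(x,\cdot)]\,dx .
$$

Appendix B shows that every stationary process (7) with bounded $\mathcal C^\pm$ obeys

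$$
\mathcal C^+\ge\big\langle\mathsf J[F_\delta]+\gamma\mathsf K[F_\delta]\big\rangle-o_\delta(1). \tag{10}
$$

Physically, the controls must both maintain the orientation distribution and steer particles past each other, and these costs add. Applying (10) to the reversed process gives the same bound for $\mathcal C^-$.

### D. Matching the bounds

Note that $E(\gamma,h)\to\infty$ as $\gamma\to\infty$. Indeed, a bound on $\mathcal J$ bounds $\max f$, which keeps $\mathcal K$ away from zero.

Choose a line $\beta_0+\beta_1\varrho$ that lies below $\varrho E(\gamma\varrho,h)$ and equals $\bar E(\gamma,h)$ at $\varrho=1$. Then $\beta_0\le0$. Choose $M$ so that $E(\gamma M,h)\ge\beta_1+1$. The function

$$
\Phi(\varrho,f)=\varrho\,\mathcal E_{\gamma\min(\varrho,M),h}[f]-\beta_0-\beta_1\varrho
$$

is then non-negative, and $\Phi\ge\varrho$ for $\varrho\ge M$. Smoothing changes $\nu$ by $O(\delta)$, so (8) and (10) give

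$$
E_N\ge\bar E(\gamma,h)+\Big\langle\frac1A\int\Phi(\varrho(x),f_x)\,dx\Big\rangle-o_\delta(1). \tag{11}
$$

Together with (9), this establishes (i). It also shows that the average of $\Phi$ vanishes, which will determine the local structure.

## IV. SYMMETRY BREAKING

### A. Location of the transition

Minimisers of $\mathcal E_{\gamma,h}$ exist by compactness of $\sqrt f$ at bounded $\mathcal J$. They are smooth and positive, since $\sqrt f$ is the ground state of its self-consistent Schrödinger operator. We now set $h=0$.

In terms of Fourier coefficients,

$$
\mathcal K[f]=\frac4\pi\,y^2,\qquad y^2=1-2\sum_{n\ge1}\frac{|f_n|^2}{4n^2-1}. \tag{12}
$$

Thus $0\le y\le1$, with $y=1$ only for uniform $f$. After doubling the angle, this is Onsager's kernel for rods. Mun and Rosenzweig [11] used a sharp functional inequality to locate the transition when the entropy replaces $\mathcal J$. We follow the same strategy, but need a bound that also controls phase separation:

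$$
y\ \ge\ \Big(\int f^{2/3}\Big)^{3/2}\ \ge\ 1-\frac23\mathcal J[f]. \tag{13}
$$

The first step is the sharp reversed Hardy-Littlewood-Sobolev inequality on the circle (Ref. [12], Theorem 1.2 with $n=1$, $\alpha=2$, in bilinear form). Equality requires $f\propto[1-a\cos(\theta-\theta_0)]^{-3/2}$.

For the second step, use hypercontractivity on the circle [13]: $\|e^{r\partial_\theta^2}g\|_2\le\|g\|_{4/3}$ when $e^{-2r}=1/3$. With $g=\sqrt f$, this gives

$$
\|g\|_{4/3}^2\ge\sum_n3^{-n^2}|g_n|^2\ge1-\frac23\sum_nn^2|g_n|^2 .
$$

Equality requires $g_n=0$ for $|n|\ge2$. Both steps of (13) are therefore equalities only for uniform $f$.

With $t=\gamma/\gamma^*$, Eq. (13) implies

$$
\mathcal E_{\gamma,0}[f]\ge\frac32(1-y)+\frac34t\,y^2 .
$$

For $t\le1$, the right side is smallest at $y=1$. The uniform density is then the unique minimiser, and $E=3t/4$. For $t>1$, the right side is smallest at $y=1/t$, where equality in (13) is impossible. Hence

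$$
tE>\frac34(2t-1),\qquad t>1. \tag{14}
$$

### B. Landau expansion

We first establish the shape of the minimisers. Let $R$ be reflection in a diameter, and split $f=f_{\rm s}+f_{\rm a}$ into even and odd parts. If $H$ is one of the half-circles, then

$$
\mathcal K[f]=\mathcal K[f_{\rm s}]-2\iint_{H\times H}f_{\rm a}(\theta)f_{\rm a}(\theta')\big(|u-Ru'|-|u-u'|\big).
$$

The bracket is positive. Replacing $f_{\rm a}$ by $|f_{\rm a}|$ on $H$ leaves $\mathcal J$ unchanged, so for a minimiser $f_{\rm a}$ has one sign on $H$. If $\mathbf P$ has no component normal to the diameter, it follows that $f_{\rm a}=0$.

Thus every minimiser is symmetric about the direction of $\mathbf P$, and *every nonuniform minimiser is polar*. For $h>0$, $\mathbf P$ points along the field, and the same argument shows that $f$ is even.

By compactness and uniqueness at $t=1$, minimisers tend to the uniform density in $H^1$ as $t\to1^+$. Write

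$$
f=1+2P\cos\theta+2f_2\cos2\theta+\cdots .
$$

At $t=1$, the quadratic coefficient of harmonic $n$ in $\mathcal E$ is $n^2/2-3/[2(4n^2-1)]$, which is positive for $n\ge2$. The implicit function theorem eliminates these harmonics analytically, with $f_2=O(P^2)$ and the rest $O(P^3)$. Expanding $\mathcal J=\frac14\int f'^2/f$ and using (12) gives

$$
\mathcal E=\frac34t+\frac{1-t}2P^2+\Big(2-\frac t{10}\Big)f_2^2-\frac32P^2f_2+\frac12P^4+O(P^6).
$$

At threshold the optimal second harmonic is $f_2=\frac{15}{38}P^2$, which leaves a quartic term $\frac{31}{152}P^4$. Minimising over $P$ gives (6), with $E$ in place of $\bar E$. The minimiser near threshold is unique up to rotation.

The uniform state is unstable for every $t>1$, so all minimisers in that range are polar.

### C. Absence of phase separation at onset

The function $tE$ is continuously differentiable at $t=1$. Its second derivative is $3/2$ below threshold, and tends to

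$$
\frac32-\frac{19}{31}=\frac{55}{62}>0
$$

from above. It is therefore strictly convex on some interval $[0,t_2]$ with $t_2>1$.

The right side of (14) is the tangent at $t=1$. By (14) and superlinear growth, $tE$ exceeds this tangent by at least a positive constant times $t$ on $[t_2,\infty)$.

Consequently there is a $t_1>1$ such that every tangent at $t\le t_1$ lies strictly below the rest of the graph. For $\gamma\le\gamma_1=t_1\gamma^*$, we have $\bar E=E$, and no mixture of different densities is optimal.

### D. Order parameters

Return to (11) at $h=0$. Here $\beta_0<0$, because $\beta_0+\beta_1=\bar E>0$ while $\varrho E(\gamma\varrho,0)=O(\varrho^2)$ at small $\varrho$.

Along any sequence with $\Phi/\varrho\to0$, the density therefore stays below $M$ and away from zero, and $\mathcal J[f]$ stays bounded. Every limit point $(\varrho,f)$ has two properties: the supporting line touches $\varrho E(\gamma\varrho,0)$ at $\varrho$, and $f$ minimises $\mathcal E_{\gamma\varrho,0}$. By (9) and (11), the mass-weighted distribution of $(\varrho(x),f_x)$ concentrates on this compact set.

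For $\gamma\le\gamma_1$, the only contact point is $\varrho=1$, so $\langle\nu_{\rm loc}\rangle\to P(\gamma)$. Since $|\nu|\le\nu_{\rm loc}+O(\delta)$, statement (ii) follows.

For any $\gamma>\gamma^*$, all contact points have $\gamma\varrho>\gamma^*$. This is because some contact point has $\varrho\ge1$, whereas a tangent at or below threshold touches nowhere else. Hence $|\mathbf P|$ has a positive minimum $P_0$ on the compact set, which bounds $\langle\nu_{\rm loc}\rangle$ from below.

For the global polarisation, convexity of $\psi$ in $h$ gives

$$
\frac{E_N(0)-E_N(h)}h\le\langle\nu_x\rangle_h\le\frac{E_N(h)-E_N(2h)}h .
$$

Orienting an optimal zero-field mixture along $x$ shows that $\bar E(\gamma,h)\le\bar E(\gamma,0)-hP_0$. This completes (iii).

For $\gamma\le\gamma_1$, the zero-field optimum is unique up to rotations. Both bounds then tend to $-\partial_h\bar E(\gamma,0^+)=P(\gamma)$, which completes (iv).

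### E. Rate function

Completing the square in $I(w)=\sup_s[-sw-\psi(s,0)]$ gives, in the original units,

$$
I(w)=\frac{v_0^2(w-1)^2}{4D}+\sup_v\Big[D_rE_N-\frac{(v-v_0w)^2}{4D}\Big].
$$

Take the dilute limit with $w/w^*$ fixed and $\liminf w>1$. The bracket is concave in $v$. A fixed relative departure from $v=v_0w$ costs order $D_r/\phi^2$, so the maximiser satisfies $v/(v_0w)\to1$. Hence

$$
I(w)=\frac{v_0^2(w-1)^2}{4D}+D_r\Big[\bar E\Big(\gamma^*\frac w{w^*},0\Big)+o(1)\Big].
$$

The interaction term is linear in $w$ up to $w^*$. By (6), its curvature then jumps by $-19D_r/(31w^{*2})$.

## V. CONCLUSION

We have derived the transition to CM for dilute hard ABPs from their microscopic dynamics. In this limit, the finite threshold proposed in Ref. [3] has the explicit value (1). The transition is continuous and is not pre-empted by phase separation.

Ref. [3] observed a data collapse in the variable $s^{\rm con}/D_r$, where $s^{\rm con}=sv/v_0$. At fixed $\tilde l_{\rm p}$, Eq. (1) places the transition at

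$$
\frac{|s^{\rm con}|}{D_r}\simeq\frac{27\pi^4}{8192\,\phi^2},
$$

which is indeed independent of $\tilde l_{\rm p}$. Those simulations used soft particles at $\phi=0.65$, outside our regime, so we make no quantitative comparison.

Several questions remain. The transition is shown to be sharp as $\phi\to0$. At fixed small $\phi$, we do not resolve a critical window that shrinks with $\phi$, and so do not determine the universality class. When $\tilde l_{\rm p}/l^*$ tends to a constant greater than one, our results give order at every fixed $v/v_0>1$, but the threshold lies at $\kappa\to0$ and is not located here. Finally, we have not decided whether $\bar E=E$ far above threshold. Statements (i) and (iii) hold in either case.

## APPENDIX A: WEIGHT OF COLLISION-FREE TRAJECTORIES

Here we establish (9). On trajectories without contacts, the bias changes the speed to $v$ and contributes exactly $\psi^{\rm free}$. Thus

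$$
E_N\le-\liminf_{\tau\to\infty}\frac{\log Z_N}{N\tau},\qquad 
Z_N=\Big\langle\mathbf 1_{\rm no\ contact}\;e^{h\sum_i\int_0^\tau\cos\theta_i\,dt}\Big\rangle ,
$$

where the particles are independent ABPs of unit speed, started uniformly. We first construct a homogeneous state. The limits are taken in the following order: (3), then the cell mesh to zero, then the time step $\Delta\to0$.

### 1. Prescribing the flow between cells

Let $f=g^2$ be an even minimiser of $\mathcal E_{\gamma,h}$. Put $T=e^{\Delta(\partial_\theta^2+h\cos\theta)}$ and $Z=\int g\,Tg$. Let $\pi_\varepsilon(z,z')$ be the one-particle propagator over a step, including the weight from $h$.

The kernel $\pi_0$, with no translational noise, has bounded range and is smooth by Hörmander's theorem [14]. Since $\pi_\varepsilon$ is its convolution with a narrow Gaussian, $\pi_\varepsilon\to\pi_0$ uniformly.

The kernel has two symmetries. It is invariant under reflection in the $x$-axis. It is also invariant under $\theta\leftrightarrow\theta'$ at fixed displacement, as one sees by reversing the angular path.

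Divide phase space into cells $c$, each a square times an arc, of volume $|c|$. Choose $\underline\pi(c,c')\ge0$ and rational $q(c,c')\ge0$, invariant under lattice translations and the two symmetries. Require, wherever $q>0$, that

$$
0<\underline\pi<\min_{c\times c'}\pi_0,\qquad 
q\le\frac{|c|^2}Z\,\underline\pi\,\min_cg\,\min_{c'}g . \tag{A1}
$$

As the mesh vanishes, take $\underline\pi\to\pi_0$ and let the ratio of the two sides of the last inequality tend uniformly to one.

At each step, let exactly $n(c,c')=\mu'q(c,c')$ particles move from $c$ to $c'$. The exchange symmetry balances this flow, so the occupations $n(c)=\sum_{c'}n(c,c')$ are constant.

Choose $\mu'=\mu[1+o(1)]$ so that these numbers are integers, with total population $N'\ge N$. The surplus is harmless because $Z_{N'}\le Z_Ne^{h\tau(N'-N)}$. The strict inequality in (A1) also allows a small stretch of the cells to fit the box.

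The number of ways to assign the particles in one step is

$$
\prod_c\frac{n(c)!}{\prod_{c'}n(c,c')!}.
$$

Replace $\pi_\varepsilon$ by $\underline\pi$ and ignore contacts for the moment. Stirling's formula gives a log-weight per step of

$$
\sum_{c,c'}n(c,c')\log\frac{|c|\,\underline\pi(c,c')\,n(c)}{n(c,c')}-O(A\log\mu).
$$

The error is $o(N)$. The argument of the logarithm tends to $Tg(\theta)/g(\theta')$. Using the symmetry of $T$, the log-weight per particle therefore tends to

$$
\frac1Z\int g\,Tg\,\log\frac{Tg}g\ \ge\ \log Z\ \ge\ -\Delta\big(\mathcal J[f]-hP_x[f]\big). \tag{A2}
$$

Both steps are Jensen's inequality, the second for the spectral measure of $\partial_\theta^2+h\cos\theta$.

### 2. Excluding contacts

Given the cell sequences, the points $z_i(k\Delta)$ are independent and uniform in their cells. They are joined by conditionally independent bridges.

Let $\Gamma$ be the one-step path measure with uniform starting point and weight $Z^{-1}g(\theta_0)g(\theta_\Delta)e^{h\int\cos\theta}$. It has unit mass per unit area. By (A1), the particles' one-step laws sum to at most $\mu'\Gamma$.

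For two given path shapes, the relative starting positions that lead to contact form the $\varepsilon$-neighbourhood of a curve. For a curve of length $l$, this set has area at most $2\varepsilon l+\pi\varepsilon^2$.

The translational noise is $\varepsilon$ times a fixed Brownian motion. Replacing it by a fine polygonal interpolation adds $O(\varepsilon)$ to the length and an arbitrarily small fraction to the radius. The area is therefore at most $2\varepsilon\int_0^\Delta|u-u'|\,dt$, plus an error of mean $o(\varepsilon)$. This remains true for a prescribed cell transition, whose law is bounded by an $\varepsilon$-independent multiple of $\Gamma$.

Let $B_{ijk}$ be the event that $i$ and $j$ touch in step $k$. Since $\Gamma$ has angular distribution $f$ as $\Delta\to0$, we obtain

$$
\sum_j\Pr(B_{ijk})\le5\gamma\Delta,\qquad 
\sum_{i<j}\Pr(B_{ijk})\le N\Delta\big(\gamma\mathcal K[f]+o(1)\big). \tag{A3}
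$$

We apply the Lovász local lemma [15]. Suppose that each event is independent of the family of its non-neighbours, and that $\Pr(B)\le x_B\prod_{B'\sim B}(1-x_{B'})$ with $x_B\in[0,1)$. Then the probability that none occurs is at least $\prod_B(1-x_B)$.

Here, neighbours share a particle and belong to equal or adjacent steps. By (A3), the neighbours of any event have total probability at most $30\gamma\Delta$. We may thus take $x_B=[1+O(\Delta)]\Pr(B)$, which gives

$$
\Pr(\text{no contact})\ge\exp\big[-N\tau(\gamma\mathcal K[f]+o(1))\big].
$$

With (A2), this proves $\limsup E_N\le E(\gamma,h)$.

### 3. Mixtures

Since $\gamma E$ is superlinear, its convex envelope is attained by a mixture of at most two densities. We arrange these in stripes parallel to the $x$-axis.

For each density, consider the integer flow proportional to $q$, modulo translations. This is a finite balanced multigraph on the arcs. It is connected for a fine mesh, because $T$ has a positive kernel, so it has an Euler circuit. By reflection symmetry, that circuit has zero net displacement along $y$.

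Lift the circuit to the lattice and sum its translates along $x$. The result is a balanced flow confined to a bounded number of rows, and the homogeneous flow is the sum of its translates along $y$. Keeping only those translates that lie inside a stripe gives a balanced flow. It is dominated by the homogeneous flow and equals it away from the edges.

The preceding estimates apply in each stripe. Near the edges, the cost per particle remains bounded, and the first sum in (A3) remains $O(\Delta)$. The edges contain a fraction $O(A^{-1/2})$ of the particles, so (9) follows.

## APPENDIX B: COST OF AVOIDING COLLISIONS

Here we establish (10). We use a time interval $[0,\Delta]$ and a tolerance $\eta$. The order of limits is (3), then $\Delta\to0$, $\eta\to0$ and $\delta\to0$. Constants $C$ may depend on $\gamma$, $M$ and the bound on $\mathcal C^\pm$. Other dependences are shown by subscripts.

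### 1. Particles follow their orientations

Define the *ghost* position

$$
y_i(t)=x_i(0)+\int_0^tu_i\,dt' .
$$

Put $c_i=b_i^+-o_i=(b_i^+-b_i^-)/2$, so that $\langle|c|^2\rangle\le C\varepsilon^2$.

Subtract the backward equation of motion from the forward one, following Lyons and Zheng [16]. The reflection terms cancel, leaving

$$
x_i(t)-y_i(t)=\int_0^tc_i\,dt'+\sqrt{d/2}\,\big[B_i(t)-B_i^-(\Delta)+B_i^-(\Delta-t)\big],
$$

where $B_i^-$ drives the reversed process.

Call a particle *displaced* if $|x_i-y_i|$ reaches $\eta\varepsilon/2$ during $[0,\Delta]$. Markov's inequality, with the second moment of the integral and the fourth moments of the Brownian maxima, gives

$$
\langle\text{number of displaced particles}\rangle\le C_\eta N\Delta^2 . \tag{B1}
$$

### 2. Separating the orientational cost

Abbreviate $F=F_\delta$ and $\chi_i=\chi_\delta(z-z_i)$. Define

$$
S=\mu\int F\log F\,dz,\qquad a_i=\partial_{\theta_i}S=\int\chi_i\,\partial_\theta\log F\,dz .
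$$

The first two derivatives of $\chi_\delta$ are bounded by $C_\delta\chi_\delta$, and $|\nabla\log F|\le1/\delta$. In particular $|a_i|\le C_\delta$. Stationarity gives

$$
\sum_i\big\langle(u_i+c_i)\cdot\nabla_iS+\Omega_i^+a_i+\partial_{\theta_i}^2S\big\rangle=0 .
$$

Here $\nabla_iS=\int\chi_i\nabla\log F$, so the term in $c_i$ is $O(N\varepsilon/\delta)$. Replacing $u_i$ by $u(\theta)$ inside the integral turns the streaming term into $\mu\int u\cdot\nabla F=0$. The angular width of $\chi_\delta$ is $O(\delta^2)$, so this replacement costs $O(N\delta)$. Finally,

$$
\sum_i\partial_{\theta_i}^2S=-4N\mathsf J[F]+\int\frac{\sum_i(\partial_\theta\chi_i)^2}{\sum_i\chi_i}\,dz ,
$$

and the last integral is at most $C_\delta A=o(N)$.

It follows that $\langle\Omega^+a\rangle=4\langle\mathsf J[F]\rangle+o_\delta(1)$. Jensen's inequality gives $\sum_ia_i^2\le4N\mathsf J[F]$. Therefore

$$
\tfrac14\langle(\Omega^+-a)^2\rangle\le\mathcal C^+-\langle\mathsf J[F]\rangle+o_\delta(1). \tag{B2}
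$$

The $a_i$ vary slowly. Differentiating their definition and using $\sum_i\chi_i=\mu F$ gives

$$
\sum_i\Big|\frac{\partial a_i}{\partial z_j}\Big|\le C_\delta+C_\delta\sum_i\int\frac{\chi_i\chi_j}{\mu F}\,dz=2C_\delta .
$$

Since $\langle|z(t)-z(0)|\rangle\le C\sqrt\Delta$ and $a$ is bounded, we have $\langle(a(t)-a(0))^2\rangle\le C_\delta\sqrt\Delta$.

Now condition on the whole configuration at time zero. Let $Q$ be the law of the angular paths on $[0,\Delta]$. Let $R$ be the law of independent rotational diffusions with constant drifts $a_i(0)$. Girsanov's formula, and contraction of relative entropy under marginalisation, give

$$
\langle\mathcal D_{\rm KL}(Q\|R)\rangle\le\frac14\sum_i\int_0^\Delta\langle(\Omega_i^+(t)-a_i(0))^2\rangle\,dt .
$$

With (B2), this becomes

$$
\frac{\langle\mathcal D_{\rm KL}(Q\|R)\rangle}{N\Delta}\le\mathcal C^+-\langle\mathsf J[F]\rangle+C_\delta\Delta^{1/4}+o_\delta(1). \tag{B3}
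$$

### 3. Collisions of independent ghosts

Under $R$ the ghosts are independent. We bound the relative entropy from below by counting their collisions.

Call a ghost *steady* at time $t$ if its angle has so far stayed within $\eta$ of its initial value. Let $g_i(t,z)$ be the density of $(y_i,\theta_i)$ under $R$, restricted to steady paths. Put $G_t=\mu^{-1}\sum_ig_i$, with spatial density $\varrho_t$.

A pair has an *entry* at time $t$ if both ghosts are steady and, for some unit vector $n$,

$$
y_j-y_i=\varepsilon'n,\qquad (u_i-u_j)\cdot n>4\eta,\qquad \varepsilon'=(1-\eta)\varepsilon .
$$

Steadiness then implies $(u_i-u_j)\cdot n>0$ at all earlier times. The earlier separation thus exceeded $\varepsilon'$, so a pair has at most one entry.

To control dense regions, retain each entry with probability

$$
\alpha=\min\big\{1,\ M/\varrho_t(y_i),\ M/\varrho_t(y_j)\big\},
$$

using an independent uniform mark for each pair. Adding these marks to both $Q$ and $R$ does not change their relative entropy. Let $X_{ij}$ indicate a retained entry.

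The collision-cylinder (Kac-Rice) formula applies to independent paths and gives

$$
R[X_{ij}]=\varepsilon'\int_0^\Delta\! dt\int\! dx\oint\! dn\;\alpha\iint g_i(t,x,\theta)\,g_j(t,x+\varepsilon'n,\theta')\,k_n . \tag{B4}
$$

Here $k_n=(u-u')\cdot n$ when this exceeds $4\eta$, and $k_n=0$ otherwise. The same formula with the path of $i$ held fixed yields

$$
\sum_jR[X_{ij}\mid\text{path of }i]\le\zeta\equiv4\pi\gamma M\Delta . \tag{B5}
$$

We use Janson's form of Suen's inequality [17]. For indicators with a dependency graph, the probability that all vanish is at most

$$
\exp\big(-m+m_2e^{2m_1}\big).
$$

Here $m$ is the sum of their means, $m_2$ sums joint expectations over adjacent pairs, and $m_1$ is the largest sum of means over the neighbours of one indicator.

In our case, two indicators are adjacent if they share a particle. By (B5) and conditional independence, $m_1\le2\zeta$ and $m_2\le N\zeta^2/2$. Removing a set $U$ of particles lowers $m=\sum_{i<j}R[X_{ij}]$ by at most $\zeta|U|$.

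Let $Y$ be the smallest number of particles whose removal leaves no retained entry. For small $\Delta$ and any $\lambda>0$,

$$
R[e^{-\lambda Y}]\le\sum_Ue^{-\lambda|U|}\,e^{-m+\zeta|U|+N\zeta^2}\le\exp\big(-m+N\zeta^2+Ne^{\zeta-\lambda}\big).
$$

The real discs never overlap, so in the actual process every entry involves a displaced particle. By (B1), $\langle Q[Y]\rangle\le C_\eta N\Delta^2$.

Now use the entropy inequality $\mathcal D_{\rm KL}(Q\|R)\ge-\lambda Q[Y]-\log R[e^{-\lambda Y}]$, with $\lambda=2\log(1/\Delta)$. This gives

$$
\langle\mathcal D_{\rm KL}(Q\|R)\rangle\ge\langle m\rangle-C_\eta N\Delta^2\log(1/\Delta). \tag{B6}
$$

It remains to evaluate $m$. Write $\|G\|=A^{-1}\int|G|\,dz$. For $0\le k\le2$, the expression

$$
\min(1,M/\varrho_G,M/\varrho_{G'})\iint GG'k
$$

is Lipschitz in each angular density, with $L^1$ constant $4M$. In particular, $\mathsf K$ is Lipschitz in $\|\cdot\|$. We sum (B4) over pairs and make three replacements.

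* We restore the terms $i=j$. Each $g_i$ is at most $C_\delta$ times the undrifted ghost propagator $p_t$, which is bounded for $t>0$ [14]. These terms contribute $O(N\varepsilon)$ at fixed $t$.
* We remove the shift $\varepsilon'n$. Each $g_i$ is a rigid motion of one fixed integrable function, multiplied by a bounded Girsanov factor independent of $x$. Hence $\|G_t(\cdot+\varepsilon'n)-G_t\|\to0$, uniformly over initial configurations.
* We use $\oint k_n\,dn\ge2|u-u'|-4\pi\eta$.

The cutoff bounds the summed integrand by $CN$, so dominated convergence applies to the time integral. Since $\varepsilon\mu^2A=\gamma N$, we find

$$
\frac m{N\Delta}\ge\frac\gamma\Delta\int_0^\Delta\mathsf K[G_t]\,dt-C\eta-o(1). \tag{B7}
$$

### 4. Replacing the ghost field by the empirical field

This step plays the role of a two-block estimate [18]. Define

$$
\bar G_t=\mu^{-1}\sum_ip_t(z_i(0),\cdot).
$$

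Bounded drifts and the steadiness condition change each path law by at most $C_{\delta,\eta}\sqrt t$ in total variation. Thus $\|G_t-\bar G_t\|\le C_{\delta,\eta}\sqrt t$.

Let $\tilde F_\delta(t)$ be the field (4) built from ghosts. By part 1, $\langle\|F_\delta(t)-\tilde F_\delta(t)\|\rangle=O(\varepsilon/\delta)$.

Consider $V=\|\tilde F_\delta(t)-\chi_\delta*\bar G_t\|$ under the undrifted product law $R_0$ on $[0,t]$. A variance estimate gives $R_0[V]\le(\max\chi_\delta/\mu)^{1/2}\to0$. Changing one path changes $V$ by at most $2/N$, so the bounded-differences inequality [19] gives

$$
\log R_0\big[e^{\lambda(V-R_0[V])}\big]\le\frac{\lambda^2}{2N}.
$$

Also $\langle\mathcal D_{\rm KL}(Q\|R_0)\rangle\le Nt\,\mathcal C^+$ on this interval. The entropy inequality with $\lambda=N\sqrt t$ now yields

$$
\limsup\,\langle\|F_\delta(t)-\bar G_t\|\rangle\le C\sqrt t+r_t(\delta). \tag{B8}
$$

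Here $C$ is independent of $\delta$, and $r_t(\delta)=\int|\chi_\delta*p_t-p_t|\,dz$ vanishes as $\delta\to0$ at fixed $t$.

Apply (B8) at another time $t'$, for two widths $\delta$ and $\delta'$. By stationarity, at any time,

$$
\limsup\,\langle\|F_\delta-F_{\delta'}\|\rangle\le2C\sqrt{t'}+r_{t'}(\delta)+r_{t'}(\delta').
$$

Combine this with (B8) for $(\delta',t)$ and let $\delta'\to0$. This replaces $r_t(\delta)$ in (B8) by

$$
r(\delta)=\inf_{0<t'<1}\big[2C\sqrt{t'}+r_{t'}(\delta)\big],
$$

which is independent of $t$ and vanishes as $\delta\to0$.

Since $\mathsf K$ is Lipschitz, we may therefore replace $\langle\mathsf K[G_t]\rangle$ in the average of (B7) by the stationary value $\langle\mathsf K[F_\delta]\rangle$. The error is at most $C_{\delta,\eta}\sqrt\Delta+Cr(\delta)+o(1)$. Combining (B3), (B6) and (B7), and taking the limits in the stated order, gives (10).
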